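\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\step}[1]{\par\smallskip\textbf{#1\textsuperscript{o}}\;\;}

\begin{document}

\title[Sharp convolution inequalities]{Sharp convolution inequalities for Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $X_1,X_2,X$ of Besov or Triebel--Lizorkin spaces on $\R^n$ for which convolution is bounded from $X_1\times X_2$ to $X$. The two scales may be mixed, the smoothness parameters are arbitrary, and all other parameters range over $(0,\infty]$. We also solve the problem for $X_2=L_{p_2}$, $1\le p_2\le\infty$. This replaces the two convolution theorems of K\"uhn and Schilling by necessary and sufficient conditions, including every endpoint. As applications, we obtain sharp kernel conditions for smoothing estimates and identify the convolution algebras in both scales.
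\end{abstract}

\maketitle

By Young's inequality, the convolution
\[
(f*g)(x)=\int_{\R^n} f(x-y)g(y)\,dy
\]
of $f\in L_{p_1}$ and $g\in L_{p_2}$ belongs to $L_p$ if $p,p_1,p_2\in[1,\infty]$ and $1+1/p=1/p_1+1/p_2$. A derivative of $f*g$ can be moved to either factor, so the orders of smoothness should add up. For Besov spaces ($A=B$) and Triebel--Lizorkin spaces ($A=F$) this is expressed by
\begin{equation}\label{KS}
A^s_{p_1,q}*L_{p_2}\into A^s_{p,q}
\qquad\text{and}\qquad
A^{s_1}_{p_1,q_1}*A^{s_2}_{p_2,q_2}\into A^{s_1+s_2}_{p,q},\quad \frac1q\le\frac1{q_1}+\frac1{q_2},
\end{equation}
with $p,p_1,p_2$ as above. Here $X_1*X_2\into X$ means that
\begin{equation}\label{est}
\|f*g\mid X\|\le C\,\|f\mid X_1\|\cdot\|g\mid X_2\|
\end{equation}
for all Schwartz functions $f,g$. The relations \eqref{KS} are due to Burenkov \cite{Bu} for $A=B$, and to K\"uhn and Schilling \cite[Theorems 2.1, 2.2]{KS} for $A=F$ and $q,q_1,q_2\ge1$. The Besov estimate has a classical counterpart for $p<1$, see \cite{Pe} and \cite[Section 2.6]{T1}. These results give sufficient conditions. Sickel and Triebel \cite{ST} found necessary and sufficient conditions for H\"older-type inequalities in the two scales, but we know of no such result for convolution.

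In this article we decide for every choice of the parameters whether \eqref{est} holds, see Theorem~\ref{main}. For instance, under Young's relation, the exact condition for the second inclusion in \eqref{KS} with $A=F$ is
\begin{equation}\label{FFF}
\frac1q\le\min\left\{\frac1{q_1}+\frac1{q_2},\;1+\frac1{\max\{p,q_1,q_2\}}\right\}.
\end{equation}
So the restriction $q\ge1$ can be relaxed, but it cannot be dropped. For $p<1$ the condition $1/q\le1/q_1+1/q_2$ is not even necessary: we have
\[
F^{s_1}_{p,\infty}*F^{s_2}_{p,\infty}\into F^{s_1+s_2-n(1/p-1)}_{p,q}\iff q\ge p .
\]

Section~\ref{leb} treats the case that one factor lies in a Lebesgue space. The space $L_1$ needs separate arguments and leads to an unexpected endpoint. If $p<1$, then
\[
F^{n(1/p-1)}_{p,q_1}*L_1\into F^0_{1,q}\iff\frac1q\le\frac1p+\frac12,
\qquad
B^{n(1/p-1)}_{p,1}*L_1\into F^0_{1,q}\iff q>\frac23 .
\]
Section~\ref{app} contains the applications.

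\section{Function spaces}\label{fun}

We use the notation of \cite{KS}. Thus $\|u_k\mid\ell_q\mid L_p\|$ is obtained by taking the $\ell_q$-(quasi-)norm in $k\ge0$ and then the $L_p$-(quasi-)norm, and in $\|u_k\mid L_p\mid\ell_q\|$ the order is reversed. The \emph{spectrum} of a distribution is the support of its Fourier transform. We write $\D_k$ for the family of cubes $2^{-k}(m+[0,1)^n)$, $m\in\Z^n$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided estimates whose constants depend only on the parameters and on fixed auxiliary functions.

Fix $\phi_0\in C_c^\infty$ with $\I_{B(0,1)}\le\phi_0\le\I_{B(0,3/2)}$, and put $\phi_k=\phi_0(2^{-k}\cdot)-\phi_0(2^{1-k}\cdot)$ for $k\ge1$. Note that
\begin{equation}\label{plateau}
\phi_k(\xi)=1\quad\text{and}\quad\phi_j(\xi)=0\ \ (j\ne k)\qquad\text{if }\tfrac34 2^k\le|\xi|\le2^k.
\end{equation}
For $f\in\Sw'$ let $f_k=\phi_k(D)f$ and $\tilde f_k=f_{k-1}+f_k+f_{k+1}$, where $f_{-1}=0$. For $s\in\R$ and $p,q\in(0,\infty]$, the space $X=A^s_{p,q}$ is defined by the quasi-norm $\|f\mid X\|=[2^{ks}f_k]_X$, where
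\[
[u_k]_X=\begin{cases}
\|u_k\mid L_p\mid\ell_q\|,&A=B,\\[2pt]
\|u_k\mid\ell_q\mid L_p\|,&A=F,\ p<\infty\text{ or }p=q=\infty,\\[2pt]
\displaystyle\sup_{J\ge0,\,Q\in\D_J}\Big(\frac1{|Q|}\int_Q\sum_{k\ge J}|u_k|^q\Big)^{1/q},&A=F,\ q<p=\infty.
\end{cases}
\]

We need some standard facts, see \cite{T1}, and \cite{T4} for $F^s_{\infty,q}$. The spaces increase with $q$, and
\begin{equation}\label{elem}
B^s_{p,\min\{p,q\}}\into F^s_{p,q}\into B^s_{p,\max\{p,q\}},\qquad B^{s+\eps}_{p,\infty}\into B^s_{p,q}\quad(\eps>0).
\end{equation}
If $p<\bar p\le\infty$ and $s-n/p=\bar s-n/\bar p$, then for every $q$
\begin{equation}\label{JF}
B^s_{p,q}\into B^{\bar s}_{\bar p,q},\qquad F^s_{p,q}\into B^{\bar s}_{\bar p,p},\qquad B^s_{p,\bar p}\into F^{\bar s}_{\bar p,q}.
\end{equation}
The last two embeddings go back to Jawerth \cite{Ja} and Franke \cite{Fr}. Further, $F^0_{p,2}=L_p$ for $1<p<\infty$, and
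\[
F^0_{1,2}=h_1\into L_1\into B^0_{1,\infty},\qquad L_\infty\into \mathrm{bmo}=F^0_{\infty,2}.
\]

A sequence $(u_k)_{k\ge0}$ is called \emph{adapted} if each $u_k$ is non-negative and constant on the cubes of $\D_k$. If $u_k$ has spectrum in $B(0,2^{k+2})$, then the adapted majorants $u_k^\star=\sum_{Q\in\D_k}\I_Q\sup_Q|u_k|$ satisfy
\begin{equation}\label{peetre}
\|u_k^\star\mid L_p\|\lesssim\|u_k\mid L_p\|\quad(p\le\infty),\qquad
\|u_k^\star\mid\ell_q\mid L_p\|\lesssim\|u_k\mid\ell_q\mid L_p\|\quad(p<\infty)
\end{equation}
by Peetre's maximal inequality \cite[1.4.1, 1.6.2]{T1}. Moreover, for $\theta>0$,
\begin{equation}\label{submean}
u_k^\star(x)^\theta\lesssim\int|u_k(x-y)|^\theta\,2^{kn}(1+2^k|y|)^{-n-1}\,dy.
\end{equation}
To see this, apply Nikol'skij's inequality \cite[1.3.2]{T1} to $u_k\,\chi(2^k(\cdot-x))$, where $\chi\in\Sw$ has compact spectrum and $\chi(0)=1$, and note that the right-hand side varies by a bounded factor on each cube of $\D_k$.

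\section{Convolution estimates for Besov and Triebel--Lizorkin spaces}\label{conv}

From now on, $X_1$, $X_2$ and $X$ have parameters $(s_1,p_1,q_1)$, $(s_2,p_2,q_2)$ and $(s,p,q)$ in $\R\times(0,\infty]^2$. Each of them is a $B$-space or an $F$-space, independently of the others. The basic condition on the integrability parameters is
\begin{equation}\label{P}
p\ge\max\{p_1,p_2\}\qquad\text{and}\qquad\delta:=\frac1{p_1}+\frac1{p_2}-1-\frac1p\ge0 .
\end{equation}
It implies $\ell_{p_1}*\ell_{p_2}\into\ell_p$ on $\Z^n$. Indeed, $\ell_p$ is a convolution algebra if $p\le1$, and if $p>1$ we can enlarge $p_1,p_2$ to exponents in $[1,p]$ which satisfy Young's relation. Since $\I_Q*\I_R\le2^{-kn}\I_{Q+R}$ for $Q,R\in\D_k$, we get the well-known estimate
\begin{equation}\label{block}
\|u_k*v_k\mid L_p\|\lesssim2^{kn\delta}\|u_k\mid L_{p_1}\|\cdot\|v_k\mid L_{p_2}\|
\end{equation}
for adapted sequences. By \eqref{peetre}, it also holds for the moduli of functions with spectrum in $B(0,2^{k+2})$.

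Under \eqref{P} we can therefore define, for all $f\in X_1$ and $g\in X_2$,
\[
f*g:=\sum_{k\ge0}f_k*\tilde g_k .
\]
By \eqref{block} with $p=\infty$, the $k$th term is an absolutely convergent integral of size $O(2^{ck})$ for some $c$. Its spectrum lies in the support of $\phi_k$, so the series converges in $\Sw'$. We have $f*g=g*f$ and $(f*g)_k=f_k*\tilde g_k$. In particular, $f*g$ is the usual convolution if one factor is in $\Sw$ or if Young's inequality applies.

To state the result, we attach numbers $r_1,r_2,r$ to $X_1,X_2,X$. For a $B$-space we set $r_i=q_i$, respectively $r=q$. For an $F$-space we set
\begin{equation}\label{r}
r_i=\begin{cases}\max\{p_i,q_i\},&\delta=0\text{ or }p_i=p,\\ p_i,&\text{otherwise},\end{cases}
\qquad
r=\begin{cases}\min\{p,q\},&\delta=0\text{ or }p=\max\{p_1,p_2\},\\ p,&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{main}
We have $X_1*X_2\into X$ if, and only if, \eqref{P} holds and either $s<s_1+s_2-n\delta$, or $s=s_1+s_2-n\delta$ and the relevant one of the following conditions is satisfied.
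\begin{enumerate}
\item If $\delta=0$ and $X_1,X_2,X$ are $F$-spaces: condition \eqref{FFF}.
\item If $p_1=p_2=p<1$ and $X_1,X_2$ are $F$-spaces: $\dfrac1r\le\dfrac1p+\dfrac1{\max\{p,q_1,q_2\}}$.
\item In all other cases: $\dfrac1r\le\dfrac1{r_1}+\dfrac1{r_2}$.
\end{enumerate}
The estimate \eqref{est} then holds for all $f\in X_1$ and $g\in X_2$.
\end{theorem}

Note that \eqref{P} and $\delta=0$ force $p,p_1,p_2\ge1$. Sufficiency is known for three $B$-spaces, and in (i) for $q\ge1$; see the introduction. Sufficiency in (iii) will follow from the Besov case by embeddings. Cases (i) and (ii) rest on the next two lemmas. Their proofs use factorizations in the spirit of Calder\'on \cite{Ca}. The second one also uses a simple form of the atomic decomposition of Frazier and Jawerth \cite{FJ}.

\begin{lemma}\label{vyoung}
Let $p,p_1,p_2\in[1,\infty]$ satisfy $\delta=0$, and let $q,q_1,q_2\in(0,\infty]$ satisfy \eqref{FFF}. For all measurable $u_k,v_k\ge0$,
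\[
\|u_k*v_k\mid\ell_q\mid L_p\|\le\|u_k\mid\ell_{q_1}\mid L_{p_1}\|\cdot\|v_k\mid\ell_{q_2}\mid L_{p_2}\|.
\]
\end{lemma}

\begin{proof}
Put $U=\|u_k\mid\ell_{q_1}\|$ and $V=\|v_k\mid\ell_{q_2}\|$.

\medskip
Case 1: $q\ge1$. As in \cite{KS}, the inequalities of Minkowski and H\"older give $\|u_k*v_k\mid\ell_q\|\le U*V$, and Young's inequality applies.

\medskip
Case 2: $q=1/2$ and $p=p_i=q_i=1$. The triangle inequality in $L_2$ gives
\[
\Big\|\sum_k(u_k*v_k)^{1/2}\Bigm| L_2\Big\|\le\sum_k\|u_k\mid L_1\|^{1/2}\|v_k\mid L_1\|^{1/2},
\]
and we conclude with the Cauchy--Schwarz inequality.

\medskip
Case 3: $q<1$. Put $\theta=1/q-1$. By \eqref{FFF}, $0<\theta\le1/p\le1$ and $\theta\le1/q_i$. We may enlarge $q_1,q_2$ so that $1/q_1+1/q_2=1+\theta$ and still $\theta\le1/q_i$. Then $\theta\le1/x\le1$ for each $x\in\{p,p_1,p_2,q_1,q_2\}$. If $\theta=1$, we are in Case~2. Otherwise define $\bar x\in[1,\infty]$ by $1/x=\theta+(1-\theta)/\bar x$. Then
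\[
\frac1{\bar q_1}+\frac1{\bar q_2}=1,\qquad\frac1{\bar p_1}+\frac1{\bar p_2}=1+\frac1{\bar p}.
\]
Normalize $\|U\mid L_{p_1}\|=\|V\mid L_{p_2}\|=1$. Where $u_k>0$, set
\[
u_k'=(u_k/U)^{q_1}U^{p_1},\qquad u_k''=(u_k/U)^{q_1/\bar q_1}U^{p_1/\bar p_1},
\]
and let both functions vanish elsewhere. Then $u_k=(u_k')^\theta(u_k'')^{1-\theta}$, $\|u_k'\mid\ell_1\mid L_1\|=1$ and $\|u_k''\mid\ell_{\bar q_1}\mid L_{\bar p_1}\|\le1$. Factorize $v_k$ in the same way. H\"older's inequality gives $u_k*v_k\le(u_k'*v_k')^\theta(u_k''*v_k'')^{1-\theta}$. Since $1/q=2\theta+(1-\theta)$, it also gives
\[
\|u_k*v_k\mid\ell_q\mid L_p\|\le\|u_k'*v_k'\mid\ell_{1/2}\mid L_1\|^\theta\,\|u_k''*v_k''\mid\ell_1\mid L_{\bar p}\|^{1-\theta}.
\]
Both factors are at most $1$ by Cases 1 and 2.
\end{proof}

\begin{lemma}\label{small}
Let $0<p<1$, $p\le t\le\infty$ and $1/q=1/p+1/t$. For adapted sequences,
\[
\|2^{-kn(1/p-1)}u_k*v_k\mid L_p\mid\ell_q\|\lesssim\|u_k\mid\ell_t\mid L_p\|\cdot\|v_k\mid\ell_t\mid L_p\|.
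\]
\end{lemma}

\begin{proof}
Case 1: $t=p$. This follows from \eqref{block} and the Cauchy--Schwarz inequality.

\medskip
Case 2: $t=\infty$. Put $U=\sup_ku_k$. For $j\in\Z$ consider all cubes $Q\in\D_k$, $k\ge0$, such that $u_k>2^j$ on $Q$. The maximal ones are disjoint and contained in $\{U>2^j\}$. Give each of them the weight $2^{j+1}$. Letting $j$ vary, we obtain a list of cubes $Q_\mu$ with weights $c_\mu$ such that
\[
u_k\le\sum_{\mu:\,|Q_\mu|\ge2^{-kn}}c_\mu\I_{Q_\mu},\qquad
\sum_\mu c_\mu^p|Q_\mu|\le\sum_j2^{(j+1)p}|\{U>2^j\}|\lesssim\|U\mid L_p\|^p.
\]
Let $R_\nu,d_\nu$ be the corresponding list for $(v_k)$. If $Q,R$ are cubes with $|R|\le|Q|$, then $\I_Q*\I_R\le|R|\I_{Q+R}$ and $|Q+R|\le2^n|Q|$. As $p<1$,
\[
\sum_{k:\,2^{-kn}\le|R|}2^{-kn(1-p)}\|\I_Q*\I_R\mid L_p\|^p\lesssim|R|^{1-p}|R|^p|Q|=|Q||R|.
\]
This bound is symmetric in $Q$ and $R$. Since $\|\cdot\mid L_p\|^p$ is subadditive, we get
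\[
\sum_k2^{-kn(1-p)}\|u_k*v_k\mid L_p\|^p\lesssim\sum_{\mu,\nu}c_\mu^pd_\nu^p|Q_\mu||R_\nu|,
\]
which proves the assertion.

\medskip
Case 3: $p<t<\infty$. Put $\theta=p/t$, $U_k=(\sum_{j\le k}u_j^t)^{1/t}$ and $w_k=(u_k/U_k)^{t/p}U_k$, with $0/0=0$. These sequences are adapted, and $u_k=w_k^\theta U_k^{1-\theta}$. By concavity of $x\mapsto x^\theta$,
\[
w_k^p=(U_k^t-U_{k-1}^t)U_k^{p-t}\le\theta^{-1}(U_k^p-U_{k-1}^p).
\]
Hence both $\|w_k\mid\ell_p\mid L_p\|$ and $\|U_k\mid\ell_\infty\mid L_p\|$ are $\lesssim\|u_k\mid\ell_t\mid L_p\|$. Write likewise $v_k=z_k^\theta V_k^{1-\theta}$. Then $u_k*v_k\le(w_k*z_k)^\theta(U_k*V_k)^{1-\theta}$. Since $1/q=2\theta/p+(1-\theta)/p$, H\"older's inequality reduces the claim to Cases 1 and 2.
\end{proof}

For the necessity of the conditions we translate the dyadic pieces of a function independently of each other. This is a known way to tell the two scales apart, see e.g.\ Yao \cite{Ya}.

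\begin{proof}[Proof of Theorem~\ref{main}]
\step1 We begin with sufficiency. By symmetry let $p_2\le p_1$, so that $p_2<\infty$. For $f\in X_1$ and $g\in X_2$ put $u_k=2^{ks_1}f_k$ and $v_k=2^{ks_2}\tilde g_k$. Then
\[
[u_k]_{X_1}=\|f\mid X_1\|,\qquad[v_k]_{X_2}\lesssim\|g\mid X_2\|,\qquad2^{k(s_1+s_2)}(f*g)_k=u_k*v_k .
\]
From \eqref{block} and H\"older's inequality we get, for all elements of the spaces involved,
\begin{equation}\label{BBB}
B^{s_1}_{p_1,t_1}*B^{s_2}_{p_2,t_2}\into B^{s_1+s_2-n\delta}_{p,t}\qquad\text{if }1/t\le1/t_1+1/t_2 .
\end{equation}
Together with \eqref{elem}, this settles the case $s<s_1+s_2-n\delta$. Now let $s=s_1+s_2-n\delta$, that is,
\begin{equation}\label{crit}
s-n/p=(s_1-n/p_1)+(s_2-n/p_2)+n .
\end{equation}

\medskip
Case (iii). We embed $X_i$ into a Besov space with last index $r_i$, and a Besov space with last index $r$ into $X$. For an $F$-space we use \eqref{elem} in the first alternative of \eqref{r}. In the second alternative we use \eqref{JF}, decreasing $1/p_i$, respectively increasing $1/p$, by a small amount. This preserves \eqref{crit}. It also preserves \eqref{P}, because an exponent is changed only if all inequalities in \eqref{P} which involve it are strict. Now \eqref{BBB} applies.

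\medskip
Case (ii). Apply Lemma~\ref{small} to $u_k^\star,v_k^\star$ with $t=\max\{p,q_1,q_2\}$, and use \eqref{peetre}. This bounds $f*g$ in $B^s_{p,r}\into X$.

\medskip
Case (i). If $p_1<\infty$, we use Lemma~\ref{vyoung} and $[w_k]_X\le\|w_k\mid\ell_q\mid L_p\|$. If $p_1=\infty$, then $p=\infty$, $p_2=1$ and $q\ge1$. Enlarging $q_1,q_2$, we may assume $1/q=1/q_1+1/q_2$, a case contained in \cite[Theorem 2.2]{KS}. Indeed, for $Q\in\D_J$ the inequalities of Minkowski and H\"older give
\[
\Big(\frac1{|Q|}\int_Q\sum_{k\ge J}|u_k*v_k|^q\Big)^{1/q}\le\int\Big(\frac1{|Q|}\int_{Q-y}\sum_{k\ge J}|u_k|^{q_1}\Big)^{1/q_1}\|v_k(y)\mid\ell_{q_2}\|\,dy,
\]
with suprema for infinite exponents, and $Q-y$ is covered by $2^n$ cubes of $\D_J$.

\step2 Next we construct test functions. Fix $\psi\in\Sw$ with spectrum in $B(0,1/8)$ such that $\int\psi(x)e^{-ix\cdot\xi}dx=1$ for $|\xi|\le1/16$. Put $\xi_k=\frac78 2^ke_1$. Given $u_k,v_k\in\Sw$ with spectrum in $B(0,2^{k-3})$, $1\le k\le N$, let
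\begin{equation}\label{test}
f=\sum_{k=1}^N2^{-ks_1}e^{i\xi_k\cdot x}u_k,\qquad g=\sum_{k=1}^N2^{-ks_2}e^{i\xi_k\cdot x}v_k .
\end{equation}
By \eqref{plateau}, the summands are exactly the dyadic pieces of $f$ and $g$. So $X_1*X_2\into X$ implies
\begin{equation}\label{seq}
[2^{k(s-s_1-s_2)}u_k*v_k]_X\lesssim[u_k]_{X_1}[v_k]_{X_2}.
\end{equation}

The following formulas hold for any space $X=A^s_{p,q}$ and $\eta\in\{\psi,\psi*\psi\}$. Let $a_1,\dots,a_N$ be finitely supported functions on $\Z$. If $z$ is a sufficiently large integer multiple of $e_1$, then
\begin{equation}\label{model}
\Big[\sum_ma_k(m)\eta(\cdot-mz)\Big]_X\asymp
\begin{cases}\|a_k\mid\ell_p(\Z)\mid\ell_q\|,&A=B,\\ \|a_k\mid\ell_q\mid\ell_p(\Z)\|,&A=F,\end{cases}
\end{equation}
with constants independent of $N$ and $(a_k)$. For the two iterated norms, the left-hand side tends to $\|\eta\mid L_p\|$ times the right-hand side as $|z|\to\infty$; approximate $\eta$ by compactly supported functions to see this. For $F^s_{\infty,q}$, the upper bound follows from $[w_k]_X\le\|w_k\mid\ell_q\mid L_\infty\|$, and the lower bound from testing with the cubes $mz+[0,1)^n$. In particular, for any \emph{slope} $\alpha\in\Z$,
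\begin{equation}\label{flat}
[\eta(\cdot-\alpha kz)]_X\asymp\begin{cases}N^{1/p},&A=F\text{ and }\alpha\ne0,\\ N^{1/q},&\text{otherwise}.\end{cases}
\end{equation}
Finally, for arbitrary $y_1,\dots,y_N\in\R^n$,
\begin{equation}\label{peak}
[2^{kn/p}\eta(2^k(\cdot-y_k))]_X\asymp\begin{cases}N^{1/q},&A=B,\\ N^{1/p},&A=F.\end{cases}
\end{equation}
This is clear for $A=B$. By \eqref{JF} and \eqref{elem}, $F^s_{p,q}$ lies between two Besov spaces with last index $p$ and the same value of $s-n/p$, which gives the case $A=F$.

\step3 Assume $X_1*X_2\into X$. If only one $k$ occurs in \eqref{seq}, then by \eqref{elem} the three quasi-norms are equivalent to those of $L_p$, $L_{p_1}$ and $L_{p_2}$. Taking $u_1=\sum_{m=1}^M\psi(\cdot-mz)$ and $v_1=\psi$, we get $M^{1/p}\lesssim M^{1/p_1}$. So $p\ge p_1$, and likewise $p\ge p_2$. Taking $u_k=v_k=\psi(\lambda\,\cdot)$ with $0<\lambda\le2^k$, we get
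\[
2^{k(s-s_1-s_2)}\lambda^{n\delta}\lesssim1 .
\]
Letting $\lambda\to0$ gives $\delta\ge0$, and $\lambda=2^k\to\infty$ gives $s\le s_1+s_2-n\delta$.

\step4 It remains to derive (i)--(iii) from \eqref{seq} if $s=s_1+s_2-n\delta$. In each case we let $N\to\infty$.

\medskip
Case 1: $\delta=0$. Take $u_k=\psi(\cdot-\alpha kz)$ and $v_k=\psi(\cdot-\beta kz)$, so that $u_k*v_k$ has slope $\alpha+\beta$. Any two of the three slopes can be prescribed. If at most two of the spaces are $F$-spaces, \eqref{flat} therefore yields $N^{1/r}\lesssim N^{1/r_1+1/r_2}$ for suitable $\alpha,\beta$. This is (iii).

For three $F$-spaces, $\alpha=\beta=0$ gives $1/q\le1/q_1+1/q_2$, and $\alpha=-\beta=1$ gives $1/q\le1/p_1+1/p_2=1+1/p$. Now take $u_k=\psi(\cdot-kz)$ and $v_k=\sum_{|m|\le N}\psi(\cdot-mz)$. Every $u_k*v_k$ contains the terms $(\psi*\psi)(\cdot-mz)$, $1\le m\le N$. By \eqref{model},
\[
N^{1/q+1/p}\lesssim N^{1/p_1}N^{1/q_2+1/p_2}.
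\]
Thus $1/q\le1+1/q_2$, and by symmetry $1/q\le1+1/q_1$. This proves \eqref{FFF}.

\medskip
Case 2: $\delta>0$ and $p>\max\{p_1,p_2\}$. Take $u_k=2^{kn/p_1}\psi(2^k\cdot)$ and $v_k=2^{kn/p_2}\psi(2^k\cdot)$. Then $2^{-kn\delta}u_k*v_k=2^{kn/p}(\psi*\psi)(2^k\cdot)$, and \eqref{peak} gives (iii).

\medskip
Case 3: $\delta>0$ and, say, $p=p_1\ge p_2$. Then $\delta=1/p_2-1$. Take
\[
u_k=\psi(\cdot-\alpha kz),\qquad v_k=2^{kn/p_2}\psi(2^k(\cdot-\beta kz)).
\]
By the choice of $\psi$, we have $2^{-kn\delta}u_k*v_k=\psi(\cdot-(\alpha+\beta)kz)$. Choosing $\alpha$ and $\alpha+\beta$ suitably, we get from \eqref{flat} and \eqref{peak}
\[
\frac1r\le\frac1{r_1}+\frac1{q_2}\quad\text{if $X_2$ is a $B$-space},\qquad
\frac1r\le\frac1{r_1}+\frac1{p_2}\quad\text{if $X_2$ is an $F$-space}.
\]
This is (iii), unless $X_2$ is an $F$-space and $p_2=p$. In that case $p_1=p_2=p<1$, and we may also interchange $X_1$ and $X_2$. This gives (iii) if $X_1$ is a $B$-space. If $X_1$ is an $F$-space, the two resulting inequalities together give (ii).
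\end{proof}

\section{Convolution with functions from Lebesgue spaces}\label{leb}

We turn to the first relation in \eqref{KS}. In the case of $L_1$, the numbers $\delta=1/p_1-1/p$, $r_1$ and $r$ are those of Section~\ref{conv} with $p_2=1$.

\begin{theorem}\label{lebesgue}
For $1<p_2\le\infty$ we have $X_1*L_{p_2}\into X$ if, and only if, $X_1*F^0_{p_2,2}\into X$.

We have $X_1*L_1\into X$ if, and only if, $p\ge\max\{1,p_1\}$ and either $s<s_1-n\delta$, or $s=s_1-n\delta$ and the relevant one of the following conditions is satisfied.
\begin{enumerate}
\item If $p_1=p$ and $X_1,X$ are $F$-spaces: $q\ge\max\{1,q_1\}$.
\item If $p_1<p=1$ and $X$ is an $F$-space: either $r_1<1$ and $1/q\le1/r_1+1/2$, or $r_1=1$ and $q>2/3$.
\item In all other cases: $r_1\le r$.
\end{enumerate}
Whenever one of these inclusions holds, \eqref{est} is valid for all elements of the two spaces.
\end{theorem}

The main point is (ii). It does not follow from Theorem~\ref{main}: the embedding $L_1\into B^0_{1,\infty}$ only reaches $q\ge r_1$, and $h_1\into L_1$ does not exclude $(r_1,q)=(1,2/3)$. We will combine the weak type $(1,1)$ of the square function with the following martingale estimate. Case~1 of its proof adapts the decomposition of Christ and Kiselev \cite{CK}. Let $E_j$ be the operator of averaging over the cubes of $\D_j$, $j\ge0$, and put $E_{-1}=0$.

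\begin{lemma}\label{mart}
Let either $0<\rho<1$ and $1/q=1/\rho+1/2$, or $\rho=1$ and $2/3<q<1$. Let $(h_k)$ be adapted, and suppose that the numbers $b_{j,k}=\int(E_jh_k^q)^{1/q}$ satisfy $\sum_{k\ge j}b_{j,k}^2\le1$ for every $j\ge0$. Then, for all numbers $a_k\ge0$,
\[
\|a_kh_k\mid\ell_q\mid L_1\|\lesssim\|a_k\mid\ell_\rho\|.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ ranges over $\{0,\dots,N\}$, that $a_k>0$ and that $\sum a_k^\rho=1$. Put $P=1/q>1$. We have to bound $\sum_ka_k^qh_k^q$ in $L_P$.

For an interval of integers $J=\{i,\dots,j\}$ let $\Delta_J=E_j-E_{i-1}$, and let $\Delta_\emptyset=0$. Then
\begin{equation}\label{diff}
h_k^q=\sum_{j\le k}\Delta_{\{j\}}h_k^q,\qquad\|\Delta_Jh_k^q\mid L_P\|\le2b_{\max J,k}^q .
\end{equation}
If the intervals $J_\nu$ are disjoint, then functions of the form $D_\nu=\Delta_{J_\nu}w_\nu$ are martingale differences, once the intervals are ordered from left to right. Burkholder's square function inequality \cite{Bk}, applied on each unit cube, gives
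\begin{equation}\label{burk}
\Big\|\sum_\nu D_\nu\Bigm| L_P\Big\|\lesssim\|D_\nu\mid\ell_2\mid L_P\|\le\|D_\nu\mid L_P\mid\ell_\sigma\|,\qquad\sigma=\min\{P,2\}.
\end{equation}

\medskip
Case 1: $\rho<1$. Note that $q/\rho=1-q/2$, so $q/\rho>\max\{q,1/2\}=1/\sigma$. By \eqref{diff} and \eqref{burk}, the terms with $j=k$ contribute at most a multiple of $\|a_k^q\mid\ell_\sigma\|\le1$.

Put $t_k=\sum_{i\le k}a_i^\rho$. For $j<k$ there is exactly one left-open dyadic interval $I\subseteq(0,1]$ whose left half $I^-$ contains $t_j$ and whose right half $I^+$ contains $t_k$. The terms with $j<k$ therefore add up to $\sum_ID_I$, where
\[
D_I=\Delta_{J(I)}\sum_{k:\,t_k\in I^+}a_k^qh_k^q,\qquad J(I)=\{j:t_j\in I^-\}.
\]
If $J(I)\ne\emptyset$, then $\sum_{t_k\in I^+}a_k^\rho\le|I|$. Hence, by \eqref{diff} and H\"older's inequality,
\[
\|D_I\mid L_P\|\le2\sum_{t_k\in I^+}(a_kb_{\max J(I),k})^q\le2|I|^{q/\rho}.
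\]
The $2^l$ intervals of length $2^{-l}$ have disjoint sets $J(I)$. By \eqref{burk} they contribute $\lesssim2^{l/\sigma-lq/\rho}$, which is summable over $l\ge0$.

\medskip
Case 2: $\rho=1$. Now $\sigma=P$. For $j\le k$ the numbers $b_{j,k}$ are at most $1$ and non-decreasing in $j$, so
\[
J_{k,l}=\{j\le k:2^{-l-1}<b_{j,k}\le2^{-l}\},\qquad l\ge0,
\]
are intervals, and $h_k^q=\sum_l\Delta_{J_{k,l}}h_k^q$. Fix $l$. By assumption, each $j$ lies in at most $4^{l+1}$ of the $J_{k,l}$. Going through these intervals in the order of their left endpoints, we can split the indices $k$ into $4^{l+1}$ classes $K$ such that the intervals within each class are disjoint. By \eqref{diff}, \eqref{burk} and H\"older's inequality,
\[
\Big\|\sum_ka_k^q\Delta_{J_{k,l}}h_k^q\Bigm| L_P\Big\|\lesssim2^{-lq}\sum_K\Big(\sum_{k\in K}a_k\Big)^q\le2^{-lq}4^{(l+1)(1-q)}.
\]
This is summable over $l$ because $q>2/3$.
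\end{proof}

\begin{proof}[Proof of Theorem~\ref{lebesgue}]
\step1 For $1<p_2<\infty$ we have $L_{p_2}=F^0_{p_2,2}$. For $p_2=\infty$ one implication follows from $L_\infty\into F^0_{\infty,2}$. Conversely, let $X_1*L_\infty\into X$. By bounded a.e.\ approximation and Fatou's lemma, \eqref{est} holds for $f\in\Sw$ and all $g\in L_\infty$. Let $R_i$ be the multiplier with symbol $(1-\phi_0(\xi))\xi_i/|\xi|$. By Goldberg's description of $h_1$ and its dual \cite{Go}, every $g\in\mathrm{bmo}$ can be written as
\[
g=g^0+\sum_{i=1}^nR_ig^i,\qquad\sum_{i=0}^n\|g^i\mid L_\infty\|\lesssim\|g\mid\mathrm{bmo}\|.
\]
Then $f*g=f*g^0+\sum_i(R_if)*g^i$. The $R_i$ have smooth symbols of order zero, so they preserve $\Sw$ and are bounded on $X_1$, cf.\ \cite[2.3.7]{T1} and \cite{Pa}. Thus $X_1*F^0_{\infty,2}\into X$. The rest of the proof concerns $L_1$.

\step2 We prove sufficiency. For $s<s_1-n\delta$ and in case (iii), use Theorem~\ref{main} with $X_2=B^0_{1,\infty}$. In case (i) we have $X_1\into X$, and $X*L_1\into X$ by Minkowski's inequality, cf.\ \cite[Theorem 2.1]{KS}.

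In case (ii) we may decrease $q$, so that $\rho=r_1$ and $q$ are as in Lemma~\ref{mart}. Fix $\theta$ with $\max\{p_1,q\}<\theta<1$. By \eqref{JF}, $X_1\into B^{s+n(1/\theta-1)}_{\theta,r_1}$. For $Q=2^{-k}(m+[0,1)^n)$ we have
\[
\I_Q*g_k^\star\le2^{-kn}\sum_{e\in\{0,1\}^n}g_k^\star(\cdot-2^{-k}(m+e)).
\]
In view of \eqref{peetre}, there are therefore $c_{k,m}\ge0$ with
\[
2^{ks}|(f*g)_k|\le2^{ks}\tilde f_k^\star*g_k^\star\le\sum_{m\in\Z^n}c_{k,m}\,g_k^\star(\cdot-2^{-k}m)=:a_kh_k,
\]
where
\[
a_k:=\Big(\sum_mc_{k,m}^\theta\Big)^{1/\theta}\lesssim2^{ks+kn(1/\theta-1)}\|\tilde f_k\mid L_\theta\|
\]
and $h_k:=0$ if $a_k=0$. The sequence $(h_k)$ is adapted, and $\|a_k\mid\ell_{r_1}\|\lesssim\|f\mid X_1\|$. By Lemma~\ref{mart} and homogeneity, it remains to prove that $\sum_{k\ge j}b_{j,k}^2\lesssim\|g\mid L_1\|^2$.

Subadditivity of $x\mapsto x^\theta$ and \eqref{submean} give $h_k^\theta\lesssim|g_k|^\theta*\mu_k$ with a probability measure $\mu_k$. Translating a function $w\ge0$ increases $\|E_jw\mid L_{1/\theta}\|$ by a factor of at most $2^n$. Hence the inequalities of Jensen and Minkowski yield
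\[
b_{j,k}\le\int(E_jh_k^\theta)^{1/\theta}\lesssim\int(E_j|g_k|^\theta)^{1/\theta}.
\]
Put $S_jg=(\sum_{k\ge j}|g_k|^2)^{1/2}$. Two more applications of Minkowski's inequality give
\begin{equation}\label{local}
\Big(\sum_{k\ge j}b_{j,k}^2\Big)^{1/2}\lesssim\sum_{Q\in\D_j}|Q|\Big(\frac1{|Q|}\int_Q(S_jg)^\theta\Big)^{1/\theta}.
\end{equation}
For each $Q$, split $g=g\I_{3Q}+g\I_{(3Q)^c}$. The square function $S_0\ge S_j$ is of weak type $(1,1)$ \cite[Theorem 6.1.2]{Gr}. Since $\theta<1$, Kolmogorov's inequality shows that the first part contributes $\lesssim\int_{3Q}|g|$. For the second part we use that the kernel of $\phi_k(D)$ is $O(2^{-k}|x|^{-n-1})$, and sum over $k\ge j$. Altogether, the term of \eqref{local} belonging to $Q$ is
\[
\lesssim\int|g(y)|\,(1+2^j\operatorname{dist}(y,Q))^{-n-1}\,dy .
\]
The sum over $Q\in\D_j$ is $\lesssim\|g\mid L_1\|$, as required.

\step3 Assume $X_1*L_1\into X$. Since $F^0_{1,2}\into L_1$, Theorem~\ref{main} gives $p\ge\max\{1,p_1\}$ and $s\le s_1-n\delta$. Let $s=s_1-n\delta$. In case (ii) the same theorem also gives $1/q\le1/r_1+1/2$.

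Take $f$ as in \eqref{test} and put $\omega=2^{(N+4)n}\psi(2^{N+4}\cdot)$. Then $f*\omega=f$, so $[2^{-kn\delta}u_k]_X\lesssim[u_k]_{X_1}$. If $p_1=p$, then \eqref{flat} yields $q_1\le q$ in case (i) and $r_1\le r$ in case (iii). If $p_1<p$, then \eqref{peak} yields $r_1\le1$ in case (ii) and $r_1\le r$ in case (iii).

In case (i) we also take $u_k=\psi(\cdot-kz)$ and $g=\sum_{|m|\le N}\omega(\cdot-mz)$. Then $\|g\mid L_1\|\lesssim N$, and \eqref{model} gives $N^{1/q+1/p}\lesssim N^{1/p}N$. Hence $q\ge1$.

\step4 It remains to exclude $(r_1,q)=(1,2/3)$ in case (ii). We first construct an average of Riesz products on the torus $\mathbb T^N$, equipped with normalized measure, where $N=2^{M+1}$ and $M\ge2$. Let $\tau_1,\tau_2,\dots$ be independent copies of a random variable $\tau$ with
\[
\mathbb P(\tau=2^l)=2^{-l}\quad(1\le l<M),\qquad\mathbb P(\tau=2^M)=2^{1-M}.
\]
Then $\mathbb E\tau=M+1$. Put $T_0=0$, $T_i=\tau_1+\dots+\tau_i$, and $\eps_k=\tau_i^{-1/2}$ for $T_{i-1}<k\le T_i$. Define
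\[
G(t)=\mathbb E\prod_{k=1}^N(1+\eps_k\cos t_k),\qquad G_k(t)=\mathbb E\Big[\eps_k\prod_{i<k}(1+\eps_i\cos t_i)\Big],\quad1\le k\le N.
\]
Then $G\ge0$, $\int G=1$ and $G=1+\sum_kG_k\cos t_k$. We claim that
\begin{equation}\label{lower}
\int_{\mathbb T^N}\|G_k\mid\ell_{2/3}\|\gtrsim N\sqrt M .
\end{equation}

Let $\Omega_j$ be the event that $T_i=j$ for some $i\ge0$. Distinguishing the values of the last $T_i$ smaller than $k$ and of the next gap $\tau_{i+1}$, we find $G_k=\sum_{0\le j<k}W_jH_{j,k}$, where
\begin{align*}
W_j&=\mathbb E\Big[\I_{\Omega_j}\prod_{i\le j}(1+\eps_i\cos t_i)\Big],\\
H_{j,k}&=\sum_{l:\,2^l\ge k-j}\mathbb P(\tau=2^l)\,2^{-l/2}\prod_{j<i<k}(1+2^{-l/2}\cos t_i).
\end{align*}
These functions are non-negative and depend on disjoint sets of variables, and $\int W_j=\mathbb P(\Omega_j)$. The $\ell_{2/3}$-quasi-norm is superadditive on non-negative sequences. Together with Jensen's inequality, this gives
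\[
\int\|G_k\mid\ell_{2/3}\|\ge\sum_{j=0}^{N/2}\mathbb P(\Omega_j)\Big(\sum_{k=j+1}^{j+2^M}\int H_{j,k}^{2/3}\Big)^{3/2}.
\]
If $2^{l-1}<k-j\le2^l$ with $1\le l\le M$, then $H_{j,k}\ge2^{-3l/2}\Pi$, where $\Pi=\prod_{j<i<k}(1+2^{-l/2}\cos t_i)$. We have $\int\Pi=1$ and $\int\Pi^2\le e^{1/2}$. From $\int\Pi\le(\int\Pi^{2/3})^{3/4}(\int\Pi^2)^{1/4}$ we get $\int\Pi^{2/3}\ge e^{-1/6}$. So the inner sum is $\gtrsim\sum_{l=1}^M2^{l-1}2^{-l}=M/2$.

Next, $\sum_{j\le N/2}\mathbb P(\Omega_j)=\mathbb E\nu$ for $\nu=\min\{i:T_i>N/2\}$. Wald's identity gives $(M+1)\mathbb E\nu=\mathbb ET_\nu>N/2$. This proves \eqref{lower}.

\step5 Finally, we transfer the example to $\R^n$. Since $r_1=1>p_1$, the spaces in question are $X_1=B^{s+n(1/p_1-1)}_{p_1,1}$ and $X=F^s_{1,2/3}$. Choose rationally independent $\lambda_1,\dots,\lambda_N$ with $|\lambda_k-\frac78 2^{8k}|\le1$, and put $\gamma(x)=(\lambda_1x_1,\dots,\lambda_Nx_1)$. For $0<\kappa\le1$ consider the Schwartz functions
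\[
f(x)=\sum_{k=1}^N2^{8k(n-s)}e^{i\xi_{8k}\cdot x}\psi(2^{8k}x),\qquad g(x)=\kappa^n\psi(\kappa x)\,G(\gamma(x)).
\]
By \eqref{peak}, $\|f\mid X_1\|\lesssim N$. The spectrum of $\psi(\kappa x)G_k(\gamma(x))e^{\pm i\lambda_kx_1}$ lies within distance $9/8+\sum_{i<k}\lambda_i<2^{8k}/16$ of $\pm\xi_{8k}$. Consequently,
\[
(f*g)(x)=\tfrac12\kappa^n\psi(\kappa x)\sum_{k=1}^N2^{-8ks}G_k(\gamma(x))e^{i\lambda_kx_1},
\]
and by \eqref{plateau} the $k$th term is the dyadic piece of index $8k$. For every continuous $\Phi$ on $\mathbb T^N$,
\[
\lim_{\kappa\to0}\int\kappa^n|\psi(\kappa x)|\,\Phi(\gamma(x))\,dx=\|\psi\mid L_1\|\int_{\mathbb T^N}\Phi .
\]
For characters this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation. Take $\Phi=G$ and $\Phi=\|G_k\mid\ell_{2/3}\|$. For small $\kappa$ we obtain $\|g\mid L_1\|\lesssim1$ and, by \eqref{lower}, $\|f*g\mid X\|\gtrsim N\sqrt M$. As $M\to\infty$, this contradicts \eqref{est}.
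\end{proof}

\section{Convolution operators and convolution algebras}\label{app}

The smoothing estimates for convolution semigroups in \cite[Section 3]{KS} are based, in the $F$-scale, on the inclusion $F^s_{p,q}*F^u_{1,\infty}\into F^{s+u}_{p,q}$ for $p,q\ge1$. The next result shows that this inclusion fails for $q<1$. It also provides a substitute for every pair $(p,q)$, since $\rho$ may be taken small.

\begin{corollary}
Let $s,u\in\R$, $p,q,t\in(0,\infty]$ and $0<\rho\le\min\{1,p\}$. The estimate
\[
\|f*g\mid F^{s+u}_{p,q}\|\le C\,\|g\mid F^{u+n(1/\rho-1)}_{\rho,t}\|\cdot\|f\mid F^s_{p,q}\|
\]
holds for all $f$ and all kernels $g$ if, and only if,
\[
\frac1q-\frac1\rho\le\begin{cases}1/\max\{p,t\},&\rho=\min\{1,p\},\\ 1/p,&\rho<\min\{1,p\}.\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(i) if $\rho=1$, and Theorem~\ref{main}(ii) if $\rho=p<1$. Otherwise condition (iii) reads $|1/q-1/p|\le1/\rho$, and $1/p-1/q\le1/\rho$ is automatic.
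\end{proof}

We conclude with the spaces which are closed under convolution. The Besov case is classical, cf.\ \cite[Section 2.6]{T1}, and is included for comparison.

\begin{corollary}
Let $X=A^s_{p,q}$. Then $X*X\into X$ if, and only if, $p\le1$, $s\ge n(1/p-1)$ and, in the case that $A=F$ and $s=n(1/p-1)$, also $q\ge p/2$.
\end{corollary}

\begin{proof}
Here $\delta=1/p-1$, and $s\le2s-n\delta$ means $s\ge n(1/p-1)$. Suppose that equality holds. For $A=B$, condition (iii) of Theorem~\ref{main} is always satisfied. For $A=F$, conditions (i) and (ii) both reduce to $1/q\le1/p+1/\max\{p,q\}$, that is, to $q\ge p/2$.
\end{proof}

\end{document}
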